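\documentclass{amsart}
\usepackage{amssymb,esint,geometry,hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Sharp thresholds for the Lavrentiev phenomenon with differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lavrentiev phenomenon, differential forms, double phase, variable exponent}

\begin{document}

\begin{abstract}
We find the exact range of parameters in which the double phase, borderline double phase and variable exponent energies of $k$-forms in $\R^N$ admit a Lavrentiev gap. For $1\le k\le N-3$ a construction with one singular point gives gaps beyond the range of Balci and Surnachev. For $k=0$ and $k=N-2$ their double phase range is optimal. All our density results follow from one Osgood-type condition. For the borderline and variable exponent models they are new already for functions.
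\end{abstract}

\maketitle

\section{Introduction}

We ask when smooth forms suffice to minimize the functional
\begin{equation}\label{funct}
\mathcal F_{\Phi,b}(\omega)=\int_\Omega\Phi(x,|d\omega|)\,dV+\int_\Omega b\wedge d\omega .
\end{equation}
Throughout, $\Omega$ is the unit ball of $\R^N$, $N\geq2$, and $\omega$ is a $k$-form with $0\le k\le N-2$. We write $m=k+1$ for the degree of $d\omega$. The datum $b$ belongs to $L^{\Phi^*(\cdot)}(\Omega,\Lambda^{N-m})$, and $\Phi$ is a generalized Orlicz function with
\begin{equation}\label{growth}
c_1t^{p_1}-c_0\le\Phi(x,t)\le c_2t^{p_2}+c_0,\qquad 1<p_1\le p_2<\infty,\quad c_0,c_1,c_2>0 .
\end{equation}
The main examples are the variable exponent integrand $t^{p(x)}$ and the double phase integrands $\varphi(t)+a(x)\psi(t)$, $a\ge0$.

Let $W^{d,\Phi(\cdot)}$ be the energy space of \eqref{funct} and $H^{d,\Phi(\cdot)}$ the closure of its smooth elements. The subscripts $T$ and $c$ indicate zero tangential boundary values and compact support; see Section~\ref{sec:spaces}. We call $\Phi$ \emph{regular} (in degree $k$) if $C^\infty(\overline\Omega,\Lambda^k)$ is dense in $W^{d,\Phi(\cdot)}(\Omega,\Lambda^k)$ and $C_0^\infty(\Omega,\Lambda^k)$ is dense in $W_T^{d,\Phi(\cdot)}(\Omega,\Lambda^k)$. Then, for any $b$ and any boundary datum, restriction to smooth variations does not change the infimum of \eqref{funct}. We say that $\Phi$ \emph{has a gap} if $H^{d,\Phi(\cdot)}(\Omega,\Lambda^k)\ne W^{d,\Phi(\cdot)}(\Omega,\Lambda^k)$ and, for some $b$,
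\begin{equation}\label{Lavr}
\inf\mathcal F_{\Phi,b}\big(W_c^{d,\Phi(\cdot)}(\Omega,\Lambda^k)\big)<\inf\mathcal F_{\Phi,b}\big(C_0^\infty(\Omega,\Lambda^k)\big).
\end{equation}

For $k=0$ the first such examples are due to Zhikov \cite{Zhi86,Zhi95}. For $t^p+a(x)t^q$ with $a\in C^{0,\alpha}$, Esposito, Leonetti and Mingione \cite{ELM04} excluded the gap for $q\le p+\alpha p/N$ and produced one for $p<N<N+\alpha<q$. Balci, Diening and Surnachev \cite{BDS20} used fractals to obtain a gap whenever $q>p+\alpha\max\{1,\frac{p-1}{N-1}\}$. This range is optimal, as was shown by Bul\'i\v cek, Gwiazda and Skrzeczkowski \cite{BGS22} for $p\le N$ and recently by H\"ast\"o and Ok \cite{HO26} for $p>N$.

Less is known on logarithmic scales. Let $\varphi\sim t^p\ln^{-\beta}t$, $\psi\sim t^p\ln^\alpha t$, and let $a$ have modulus of continuity $C\ln^{-\varkappa}(1/r)$. Mollification gives density of smooth functions for $\alpha+\beta\le\varkappa$; see \cite{BS21}, where the planar checkerboard weight is also treated completely for $p=2$. For $t^{p(x)}$, Zhikov \cite{Zhi04} showed that the modulus $\varkappa\ln\ln(1/r)/\ln(1/r)$ ensures density for small $\varkappa$ and allows a gap for large $\varkappa$.

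The problem for forms was taken up by Balci and Surnachev \cite{BS23}. In each degree they constructed gaps for the standard double phase model when
\begin{equation}\label{BSrange}
q>p+\alpha\max\Big\{\frac1{k+1},\frac{p-1}{N-k-1}\Big\},
\end{equation}
for the borderline model when $\alpha+\beta>p+\varkappa$, and for variable exponents with the above modulus and some $\varkappa$.

We determine the exact threshold for all three models. Call the degree $k$ \emph{extreme} if $k\in\{0,N-2\}$ and \emph{intermediate} if $1\le k\le N-3$, and put
\begin{equation}\label{theta}
\vartheta_k(p)=\begin{cases}
\dfrac pN,& k\text{ intermediate},\\[2ex]
\max\Big\{\dfrac1{k+1},\dfrac{p-1}{N-k-1}\Big\},& k\text{ extreme}.
\end{cases}
\end{equation}
All Orlicz functions are assumed to satisfy the $\Delta_2$- and $\nabla_2$-conditions, and all weights are measurable.

\begin{mainthm}\label{thmA}
Let $1<p<q$ and $\alpha\in(0,1]$. Consider the integrands $t^p+a(x)t^q$ with $0\le a\in C^{0,\alpha}(\overline\Omega)$. If
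\[
q\le p+\alpha\,\vartheta_k(p),
\]
all of them are regular. Otherwise one of them has a gap.
\end{mainthm}

\begin{mainthm}\label{thmB}
Let $p>1$, $\alpha,\beta\in\R$, $\varkappa\ge0$, and let the Orlicz functions $\varphi$, $\psi$ be comparable to $t^p\ln^{-\beta}t$, $t^p\ln^\alpha t$ for large $t$. Consider the integrands $\varphi(t)+a(x)\psi(t)$ with $a\geq0$ and $|a(x)-a(y)|\le C\ln^{-\varkappa}(e+|x-y|^{-1})$. If
\[
\alpha+\beta\le p+\varkappa,
\]
all of them are regular. Otherwise one of them has a gap.
\end{mainthm}

\begin{mainthm}\label{thmC}
Let $1<p_-<p_+<\infty$ and $\varkappa>0$. Consider the integrands $t^{p(x)}$, where $p:\Omega\to[p_-,p_+]$ satisfies $|p(x)-p(y)|\le\varkappa\ln\ln(1/r)/\ln(1/r)$ whenever $r=|x-y|$ is sufficiently small. If
\[
\varkappa\le p_-\,\vartheta_k(p_-),
\]
all of them are regular. Otherwise one of them has a gap.
\end{mainthm}

In intermediate degrees Theorem~\ref{thmA} strictly enlarges the range \eqref{BSrange} for every $p\ne N/(k+1)$. For $k=N-2$ it shows that \eqref{BSrange} cannot be enlarged. For instance, for energies of $\operatorname{curl}v$ in $\R^3$ the exact condition is $q\le p+\alpha\max\{\frac12,p-1\}$. The case $k=0$ of Theorem~\ref{thmA} is the known result described above. The gap in Theorem~\ref{thmB} is that of \cite{BS23}, and in extreme degrees the gaps in Theorems~\ref{thmA} and~\ref{thmC} also come from the construction of that paper. To our knowledge, the regularity statements of Theorems~\ref{thmB} and~\ref{thmC} are new even for $k=0$. In particular, the best constant in Zhikov's condition is $p_-\max\{1,\frac{p_--1}{N-1}\}$.

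The three regularity statements are cases of one criterion. A triple $(\lambda,\mu,r)$ of nonnegative numbers is \emph{admissible} if
\begin{equation}\label{adm}
\begin{aligned}
&\lambda\mu r^N\le1&&\text{for intermediate }k,\\
&\lambda r^{m}\le1\ \text{ and }\ \mu r^{N-m}\le1&&\text{for extreme }k.
\end{aligned}
\end{equation}
For $E\geq1$ set
\begin{equation}\label{LPhi}
L_\Phi(E)=\sup\big\{\lambda\mu:\ x,y\in\Omega,\ \Phi(x,\lambda)\le E,\ \Phi^*(y,\mu)\le E,\ (\lambda,\mu,|x-y|)\text{ admissible}\big\}.
\end{equation}
This function measures the failure of Young's inequality between different points. For autonomous integrands $L_\Phi(E)\le2E$.

\begin{mainthm}\label{thmD}
If $\displaystyle\int_1^\infty\frac{dE}{L_\Phi(E)}=\infty$, then $\Phi$ is regular.
\end{mainthm}

The criterion is sharp well beyond the three models. By a \emph{modulus} we mean a bounded, nondecreasing, concave function $\sigma$ on $[0,\infty)$ with $\sigma(0)=0$, possibly discontinuous at $0$.

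\begin{mainthm}\label{thmE}
Let $\varphi,\psi$ be Orlicz functions and $\sigma$ a modulus. Put $\Psi(r,t)=\varphi(t)+\sigma(r)\psi(t)$ and
\[
L(E)=\sup\{\lambda\mu:\ \varphi(\lambda)\le E,\ \Psi^*(r,\mu)\le E,\ (\lambda,\mu,r)\text{ admissible}\}.
\]
If $k$ is extreme, assume that
\begin{equation}\label{index}
\limsup_{t\to\infty}\frac{t\varphi'(t)}{\varphi(t)}<\frac Nm\qquad\text{or}\qquad\liminf_{t\to\infty}\frac{t\varphi'(t)}{\varphi(t)}>\frac Nm .
\end{equation}
Consider the integrands $\varphi(t)+a(x)\psi(t)$ with $a\ge0$ and $|a(x)-a(y)|\le\sigma(|x-y|)$. If $\int_1^\infty dE/L(E)=\infty$, all of them are regular. Otherwise one of them has a gap.
\end{mainthm}

Condition \eqref{index} is used only to construct the gap, and we do not claim that part without it. Theorems~\ref{thmA}--\ref{thmC} have no such restriction and include the exponent $N/m$.

The dependence on the degree has a topological reason. A gap is produced by two closed forms which stay linked at all small scales. If their sizes at scale $r$ are $\lambda$ and $\mu$, their fluxes are $\lambda r^m$ and $\mu r^{N-m}$. In the examples of \cite{BDS20,BS23} both fluxes stay bounded. In intermediate degrees one can double one flux and halve the other while keeping the supports disjoint (Lemma~\ref{lem:exchange}), so only their product is constrained. In extreme degrees one of the two potentials is a function, and modifying its values rules out any gain from large fluxes.

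\medskip
\textbf{Structure of the paper.} Section~\ref{sec:spaces} fixes the setting. Theorem~\ref{thmD} is proved in Section~\ref{sec:density}. Section~\ref{sec:gap} contains the constructions of linked forms. In Section~\ref{sec:app} we deduce Theorems~\ref{thmA}, \ref{thmB}, \ref{thmC} and~\ref{thmE}.

\section{Differential forms and Sobolev--Orlicz spaces}\label{sec:spaces}

\subsection{Orlicz functions}
An Orlicz function is a convex function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$ such that $\phi(t)/t$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. Its conjugate is $\phi^*(\mu)=\sup_{t\geq0}(t\mu-\phi(t))$. Since $\phi(t)/t$ is nondecreasing,
\begin{equation}\label{conj}
\phi(t)\ge t\mu,\quad t>0\qquad\Longrightarrow\qquad\phi^*(\mu)\le t\mu .
\end{equation}

Our standing assumptions are those of \cite{BS23}. Each $\Phi(x,\cdot)$ is an Orlicz function, $\Phi$ is measurable in $x$ and satisfies \eqref{growth}, and
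\[
\Phi(x,2t)\le C\Phi(x,t)\quad(\Delta_2),\qquad \Phi^*(x,2t)\le C\Phi^*(x,t)\quad(\nabla_2).
\]
These assumptions are symmetric in $\Phi$ and $\Phi^*$. They give $\theta\in(0,1)$ such that
\begin{equation}\label{nabla}
\Phi(x,\gamma t)\le C\gamma^{1/\theta}\Phi(x,t),\qquad \Phi^*(x,\gamma t)\le C\gamma^{1/\theta}\Phi^*(x,t),\qquad 0\le\gamma\le1 .
\end{equation}
The space $L^{\Phi(\cdot)}$ consists of all $f$ with $\int\Phi(x,|f|)\,dV<\infty$ and carries the Luxemburg norm. Its dual is $L^{\Phi^*(\cdot)}$, see \cite{HH19}. The function $L_\Phi$ is finite and nondecreasing. Taking $x=y$ in \eqref{LPhi} and using \eqref{conj}, we see that $L_\Phi(E)\ge E$. The same holds for $L$ in Theorem~\ref{thmE}.

We need the following substitute for Jensen's inequality.

\begin{lemma}\label{lem:jensen}
Let $B$ be a ball and $\fint_B\Phi(x,|f|)^\theta\,dV\le2^NE^\theta$. Then $\lambda=c\fint_B|f|\,dV$ satisfies $\Phi(x,\lambda)\le E$ on a subset of $B$ of positive measure. Here $c>0$ depends only on $N$ and the constants in \eqref{nabla}.
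\end{lemma}
\begin{proof}
Suppose that $\Phi(x,\lambda)>E$ a.e.\ in $B$, so that $\lambda>0$. Where $|f|\ge\lambda$, \eqref{nabla} gives $E\le C(\lambda/|f|)^{1/\theta}\Phi(x,|f|)$. Hence $|f|\le\lambda+\lambda(C\Phi(x,|f|)/E)^\theta$ a.e.\ in $B$. Averaging gives $1\le c(1+2^NC^\theta)$, which is false for small $c$.
\end{proof}

\subsection{Spaces of forms}
For an open set $U$, the space $W^{d,1}(U,\Lambda^k)$ consists of the integrable $k$-forms with integrable distributional differential. The space $W^{d,\Phi(\cdot)}(U,\Lambda^k)$ is defined by the norm $\|\omega\|_{L^1}+\|d\omega\|_{L^{\Phi(\cdot)}}$. An element of $W^{d,\Phi(\cdot)}(\Omega,\Lambda^k)$ lies in $W_T^{d,\Phi(\cdot)}(\Omega,\Lambda^k)$ if its extension by zero lies in $W^{d,1}(\R^N,\Lambda^k)$.

We use three standard facts, each obtained from the smooth case by mollification. First, $d$ commutes with the pullback of smooth forms by locally Lipschitz maps, and with the pullback of $W^{d,1}$ forms by bi-Lipschitz maps. Second, if $u\in W^{d,1}(U,\Lambda^j)$, the $(N-j-1)$-form $w$ and its differential are bounded, and one of $u,w$ has compact support in $U$, then
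\begin{equation}\label{parts}
\int_U du\wedge w+(-1)^j u\wedge dw=0 .
\end{equation}
Third, fix an even mollifier $\rho$ supported in $\{|z|<1/4\}$. For $w\in W^{d,1}$, Cartan's formula gives
\begin{equation}\label{homotopy}
\rho*w-w=d\mathcal Kw+\mathcal Kdw,\qquad \mathcal Kw(x)=\int\!\!\int_0^1\imath_zw(x+tz)\,dt\,\rho(z)\,dz ,
\end{equation}
at distance more than $1/4$ from the boundary. The operator $\mathcal K$ is bounded in $L^1$ and in $L^\infty$, and it enlarges supports by at most $1/4$.

\section{Density of smooth forms}\label{sec:density}

\subsection{Orthogonality of exact forms}
Theorem~\ref{thmD} will follow by duality from the next proposition. Its proof is a Lipschitz-type truncation at well chosen levels, in the tradition of \cite{AF84,Zhi04}; for truncations of closed forms see \cite{Sch21}. We truncate by mollifying with a variable radius, a device which goes back to de Rham (see e.g.\ \cite{Lic17}). In extreme degrees we also remove a small set of values from the range of a function. This is the flattening used by H\"ast\"o and Ok \cite{HO26}, who attribute the idea to Giacomini and Trebeschi.

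\begin{proposition}\label{prop:orth}
Let $\Phi$ be given on a ball $U$ and satisfy the condition of Theorem~\ref{thmD} there. Let $u\in W^{d,\Phi(\cdot)}(U,\Lambda^k)$ and $A\in W^{d,\Phi^*(\cdot)}(U,\Lambda^{N-k-2})$, and let one of them have compact support in $U$. Then
\[
\int_Udu\wedge dA=0 .
\]
\end{proposition}

\begin{proof}
Exchanging $(u,\Phi,k)$ with $(A,\Phi^*,N-k-2)$ does not change \eqref{LPhi}. So we may assume that $k$ is intermediate or $k=0$. If $k=0$, we may also assume that $u$ is bounded, by cutting its values and using $|du||dA|\in L^1$. Fix a ball $U'\Subset U$ containing the compact support in question.

\emph{Step 1: choice of levels.}
Put $f=du$, $g=dA$ and $h=\Phi(\cdot,|f|)+\Phi^*(\cdot,|g|)$, extended by zero. Let $M$ be the uncentered maximal operator and $O_E=\{M(h^\theta)>E^\theta\}$. This set is open, and $h\le E$ a.e.\ outside it. As $M$ is bounded in $L^{1/\theta}$,
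\[
\int_0^\infty|O_E|\,dE=\int_{\R^N}\big(M(h^\theta)\big)^{1/\theta}dV<\infty .
\]
Since $\int_1^\infty dE/L_\Phi(E)=\infty$, there is a sequence of levels $E\to\infty$ along which
\begin{equation}\label{levels}
\varepsilon_E:=L_\Phi(E)\,|O_E|\to0 .
\end{equation}
Below $E$ is a large member of this sequence, and implicit constants do not depend on it.

\emph{Step 2: truncation.}
Let $\delta(x)=\frac14\dist(x,\R^N\setminus O_E)$, so that $\delta\lesssim|O_E|^{1/N}$ is uniformly small. For $|z|<1$ the maps $P_z(x)=x+\delta(x)z$ are uniformly bi-Lipschitz. In a neighbourhood of $\overline{U'}$ set
\[
u_E=\fint_{|z|<1}P_z^*u\,dz,\qquad\text{so that}\qquad du_E=\fint_{|z|<1}P_z^*f\,dz .
\]
If $u$ has compact support in $U'$, so does $u_E$. Almost everywhere outside $O_E$ we have $\delta=0$ and $\nabla\delta=0$, hence $u_E=u$ and $du_E=f$. In $O_E$ we have $|du_E(x)|\lesssim\fint_{B(x,\delta(x))}|f|\,dV$.

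By Vitali's lemma, $O_E\cap U'$ is covered by balls $B_i=B(x_i,\delta(x_i))$ with $x_i\in O_E\cap U'$ and $\sum_i|B_i|\le5^N|O_E|$. For $x\in B_i$ we have $\frac34\le\delta(x)/\delta(x_i)\le\frac54$ and $B(x,\delta(x))\subset3B_i\subset U$. With $c$ from Lemma~\ref{lem:jensen}, put
\[
r_i=\operatorname{diam}3B_i,\qquad\lambda_i=c\fint_{3B_i}|f|\,dV,\qquad\mu_i=c\fint_{3B_i}|g|\,dV .
\]
Then
\begin{equation}\label{onball}
|du_E|\lesssim\lambda_i\ \text{ in }B_i,\qquad\int_{B_i}|g|\,dV\lesssim\mu_i|B_i| .
\end{equation}
The ball $5B_i$ meets the complement of $O_E$, so $\fint_{3B_i}h^\theta\,dV\le2^NE^\theta$. Lemma~\ref{lem:jensen} gives $x,y\in3B_i$ with $\Phi(x,\lambda_i)\le E$ and $\Phi^*(y,\mu_i)\le E$. Consequently
\begin{equation}\label{key}
\lambda\le\lambda_i,\quad\mu\le\mu_i,\quad(\lambda,\mu,r_i)\text{ admissible}\qquad\Longrightarrow\qquad\lambda\mu\le L_\Phi(E).
\end{equation}
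By \eqref{growth}, it also follows that $du_E$ is bounded in $U'$ for each fixed $E$.

\emph{Step 3: intermediate degrees.}
By \eqref{key}, $\min\{\lambda_i\mu_i,r_i^{-N}\}\le L_\Phi(E)$. Since $r_i^NL_\Phi(E)\lesssim\varepsilon_E\to0$, this means $\lambda_i\mu_i\le L_\Phi(E)$ for all $i$. Formula \eqref{parts}, applied to $A$ and $du_E$, gives $\int_{U'}du_E\wedge g=0$. Hence
\[
\Big|\int_Uf\wedge g\Big|\le\int_{O_E\cap U'}(|f|+|du_E|)|g|\,dV\lesssim\int_{O_E}h\,dV+\sum_i\lambda_i\mu_i|B_i|\lesssim\int_{O_E}h\,dV+\varepsilon_E\to0 .
\]

\emph{Step 4: $k=0$.}
Now $u_E$ is a Lipschitz function, and for $x\in B_i$ its value is the mean of $u$ over $B(x,\delta(x))$. For two points $x,x'\in B_i$ the symmetric difference of these balls has measure $\lesssim r_i^{N-1}|x-x'|$. As $u$ is bounded, \eqref{onball} improves to
\[
|du_E|\lesssim\lambda_i':=\min\{\lambda_i,r_i^{-1}\}\quad\text{in }B_i .
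\]
Call $B_i$ \emph{light} if $\mu_i\le r_i^{1-N}$, and \emph{heavy} otherwise. By \eqref{key}, $\lambda_i'\mu_i\le L_\Phi(E)$ for light balls and $\lambda_i'r_i^{1-N}\le L_\Phi(E)$ for heavy ones. For a heavy ball, $u_E(B_i)$ is therefore an interval of length $\lesssim\lambda_i'r_i\le L_\Phi(E)r_i^N$. The union $V_E\subset\R$ of these intervals has measure $|V_E|\lesssim\varepsilon_E$.

Let $T(t)=\int_0^t\ind_{\R\setminus V_E}$ and $w=T(u_E)$. The function $w$ is Lipschitz, has compact support if $u$ does, and satisfies $dw=\ind_{\{u_E\notin V_E\}}du_E$ a.e. In particular $dw=0$ on all heavy balls. By \eqref{parts}, $\int_{U'}dw\wedge g=0$, and so
\[
\Big|\int_Uf\wedge g\Big|\lesssim\int_{O_E}h\,dV+\sum_{B_i\text{ light}}\lambda_i'\mu_i|B_i|+\int_{\{u\in V_E\}}|f||g|\,dV .
\]
The first term tends to zero, and the second is $\lesssim\varepsilon_E$. Finally, the gradient of a Sobolev function vanishes a.e.\ on the preimage of a null set. The finite measure $V\mapsto\int_{\{u\in V\}}|f||g|$ on $\R$ is thus absolutely continuous, and the third term tends to zero as well.
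\end{proof}

\subsection{Proof of Theorem~\ref{thmD}}
Define $R:2\Omega\to\overline\Omega$ by $R(x)=x$ for $|x|\le1$ and $R(x)=x/|x|^2$ otherwise. Extend $\Phi$ to $2\Omega$ as $\Phi(R(x),t)$; the null set $\partial\Omega$ plays no role, in view of Lemma~\ref{lem:jensen}. Since $R$ is $1$-Lipschitz, the extension does not increase $L_\Phi$.

The pullback $R^*$ is bounded in $L^1$, and $C^\infty(\overline\Omega)$ forms are dense in $W^{d,1}(\Omega)$ by dilation and mollification. Hence $R^*$ extends forms from $W^{d,1}(\Omega)$ to $W^{d,1}(2\Omega)$ and commutes with $d$. It also preserves $L^{\Phi(\cdot)}$, $L^{\Phi^*(\cdot)}$ and $L^\infty$.

Every continuous functional on $W^{d,\Phi(\cdot)}(\Omega,\Lambda^k)$ can be written as
\[
\mathcal S(\omega)=\int_\Omega d\omega\wedge g+(-1)^k\omega\wedge g',\qquad g\in L^{\Phi^*(\cdot)},\quad g'\in L^\infty .
\]
By the Hahn--Banach theorem, it suffices to prove $\mathcal S(u)=0$ in two situations.
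\begin{enumerate}
\item $\mathcal S$ vanishes on $C_0^\infty(\Omega,\Lambda^k)$ and $u\in W_T^{d,\Phi(\cdot)}$. Then $dg=g'$ in $\Omega$. We extend $u$ by zero and $g$ by $R^*$.
\item $\mathcal S$ vanishes on $C^\infty(\overline\Omega,\Lambda^k)$ and $u\in W^{d,\Phi(\cdot)}$. Then the extensions by zero satisfy $dg=g'$ in $\R^N$. We extend $u$ by $R^*$.
\end{enumerate}
In both cases one of $u,g$ is supported in $\overline\Omega$, and with $U=\frac32\Omega$ we have
\[
\mathcal S(u)=\int_Udu\wedge g+(-1)^ku\wedge dg .
\]
By \eqref{homotopy}, $g=g_0+dA$ in $U$, where $g_0=\rho*g-\mathcal Kdg$ and $A=-\mathcal Kg$. The forms $g_0$ and $dg_0=dg$ are bounded, and therefore $dA\in L^{\Phi^*(\cdot)}$. In case (2), $g_0$ and $A$ have compact support in $U$. By \eqref{parts} the contribution of $g_0$ vanishes. Thus $\mathcal S(u)=\int_Udu\wedge dA$, which is zero by Proposition~\ref{prop:orth}. \qed

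\section{Lavrentiev gap and non-density}\label{sec:gap}

\subsection{Linked pairs of forms and separating functionals}
The next lemma is the separating functional argument of \cite{BDS20,BS23}.

\begin{lemma}\label{lem:sep}
Let $f\in L^{\Phi(\cdot)}(\Omega,\Lambda^m)$ and $g\in L^{\Phi^*(\cdot)}(\Omega,\Lambda^{N-m})$ be closed and supported in $\frac12\Omega$. If $\int f\wedge g\ne0$, then $\Phi$ has a gap.
\end{lemma}
\begin{proof}
The continuous functional $\mathcal S(\omega)=\int g\wedge d\omega$ vanishes on smooth forms. By \eqref{homotopy}, $u=-\mathcal Kf$ belongs to $W_c^{d,\Phi(\cdot)}$ and $du=f-\rho*f$. The smooth closed form $\rho*f$ is exact, so $\mathcal S(u)=\int g\wedge f\ne0$. Hence $u\notin H^{d,\Phi(\cdot)}$. For $b=g$ we have $\mathcal F_{\Phi,b}\ge0$ on $C_0^\infty$. On the other hand, \eqref{nabla} gives $\mathcal F_{\Phi,b}(tu)\le C|t|^{1/\theta}+t\mathcal S(u)<0$ for small $t$ of the appropriate sign.
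\end{proof}

\begin{definition}\label{def:linked}
Let $f,g\in L^1(\R^N)$ be closed, compactly supported forms of degrees $m$ and $N-m$. They are \emph{linked with rates} $(\lambda_j,\mu_j)_{j\ge1}$ if there are a nonempty closed set $Z$, disjoint measurable sets $D_j$ and $c\in(0,1)$ such that
\[
|D_j|\lesssim\frac1{\lambda_j\mu_j},\qquad|f|\lesssim1+\sum_j\lambda_j\ind_{D_j\cap Z},\qquad|g|\lesssim1+\sum_j\mu_j\ind_{D_j\cap\{\dist(\cdot,Z)\ge c2^{-j}\}},
\]
and $\int f\wedge g\ne0$.
\end{definition}

The integral exists because $|f||g|\lesssim|f|+|g|$. The property is unaffected by dilations and by changing finitely many rates.

\begin{proposition}\label{prop:linked}
Let $\lambda_j,\mu_j>0$ be eventually nondecreasing, with $\sum_j(\lambda_j^{-1}+\mu_j^{-1})<\infty$. A linked pair with these rates exists in each of the following setups, where the conditions are required for large $j$.
\begin{itemize}
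\item[(S1)] $k$ is intermediate and $\lambda_j\mu_j=2^{jN}$.
\item[(S2)] $\lambda_j=2^{jm}$, and $2^{-j(N-m)}\mu_j$ is nonincreasing.
\item[(S3)] $\mu_j=2^{j(N-m)}$, and $2^{-jm}\lambda_j$ is nonincreasing.
\end{itemize}
\end{proposition}

The proof occupies the next three subsections. Fix a small $\varepsilon\in(0,\frac12)$. Let $\Gamma_l$ be a smooth $l$-form on $\R^l$ with integral $1$, supported in the open ball of radius $\varepsilon$ about the origin. Let $\chi\in C^\infty(\R)$ equal $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac34,\infty)$.

\subsection{Basic forms in intermediate degrees}
Assume that $k\ge1$ and $k':=N-k-2\ge1$. We consider pairs $(\zeta,\xi)$ of smooth compactly supported forms on $\R^{N-1}$, of degrees $k$ and $k'$. Write $(\zeta_0,\xi_0)\sim(\zeta_1,\xi_1)$ if there are smooth compactly supported forms $u,A$ on $[0,1]\times\R^{N-1}$ such that
\[
\supp du\cap\supp dA=\emptyset,\qquad(u,A)=(\zeta_i,\xi_i)\ \text{ near }\{t=i\},\quad i=0,1.
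\]
Here $t$ is the first coordinate. We call $(u,A)$ a \emph{transition}. The relation $\sim$ is symmetric and transitive. It persists if both first entries are multiplied by one constant and both second entries by another.

The following lemma is the key step. It is in the spirit of Milnor's theorem that two-component links in $\R^3$ are classified up to link homotopy by the linking number \cite{Mil54}, but the proof is direct.

\begin{lemma}\label{lem:exchange}
There is a pair $(\zeta,\xi)$ with $\supp d\zeta\cap\supp d\xi=\emptyset$, $\int_{\R^{N-1}}\zeta\wedge d\xi\ne0$ and
\[
(2\zeta,\xi)\sim(\zeta,2\xi).
\]
\end{lemma}

\begin{proof}
\emph{Spheres and periods.}
Use coordinates $(x_1,y,z)\in\R\times\R^{k'}\times\R^k$. Let $I=[i,i']$ be one of $[0,2]$, $[4,6]$, $[2,6]$, and let $J=[j,j']$ be one of $[1,3]$, $[5,7]$, $[1,5]$. We regard them as segments of the $x_1$-axis and abbreviate $[0,2]$ to $02$, and so on. Let $X_I$ be the round $k'$-sphere in $\{z=0\}$ with diameter $I$, and $Y_J$ the round $k$-sphere in $\{y=0\}$ with diameter $J$. Orient them as boundaries of balls. Then
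\[
X_I\cap Y_J=\emptyset,\qquad X_{02}\cap X_{46}=\emptyset,\qquad Y_{13}\cap Y_{57}=\emptyset .
\]
For small $\varepsilon$ the same holds for their $4\varepsilon$-neighbourhoods, which are tubular.

Let $\chi_I(x_1,y)$ be a smooth function which agrees with the indicator of the ball bounded by $X_I$ outside the $\varepsilon$-neighbourhood of $X_I$. Define $\chi_J(x_1,z)$ in the same way from $Y_J$, and set
\[
\zeta_I=\chi_I(x_1,y)\,\Gamma_k(z),\qquad\xi_J=\chi_J(x_1,z)\,\Gamma_{k'}(y).
\]
The forms $d\zeta_I$ and $d\xi_J$ are supported within distance $2\varepsilon$ of $X_I$ and $Y_J$, respectively. The part of $Y_J$ where $|z|<\varepsilon$ consists of two caps around the endpoints of $J$, and $\chi_I$ is constant on each of them. The same holds with the roles reversed. Thus
\[
\int_{Y_J}\zeta_I=\ind_I(j')-\ind_I(j)=:\langle I,J\rangle,\qquad\int_{X_I}\xi_J=\ind_J(i')-\ind_J(i)=-\langle I,J\rangle ,
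\]
with the values
\begin{equation}\label{table}
\begin{array}{c|rrr}
\langle I,J\rangle&13&57&15\\\hline
02&-1&0&-1\\
46&0&-1&1\\
26&1&-1&1
\end{array}
\end{equation}
For $|y|,|z|<\varepsilon$ we also have $\int\chi_I\,\partial_1\chi_J\,dx_1=-\langle I,J\rangle$, so $\int\zeta_I\wedge d\xi_J=\pm\langle I,J\rangle$.

\emph{An elementary move.}
Let $\xi$ be a linear combination of forms $\xi_J$ whose spheres $Y_J$ are pairwise disjoint. Let $\zeta_0,\zeta_1$ be linear combinations of the $\zeta_I$ with equal integrals over each of these spheres. We claim that $(\zeta_0,\xi)\sim(\zeta_1,\xi)$.

The form $\zeta_1-\zeta_0$ is closed in the $4\varepsilon$-neighbourhood of the union of these spheres. This neighbourhood retracts onto a disjoint union of $k$-spheres with $k\ge1$, so a closed $k$-form with zero integral over each of them is exact there. Cutting off a primitive, we find $w\in C_0^\infty(\R^{N-1},\Lambda^{k-1})$ such that $v=\zeta_1-\zeta_0-dw$ vanishes in the $3\varepsilon$-neighbourhood. Put
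\[
u=\zeta_0+\chi(t)v+d(\chi(t)w),\qquad A=\xi .
\]
Then $du=d\zeta_0+d(\chi v)$ vanishes over the $3\varepsilon$-neighbourhood, which contains $\supp d\xi$. This proves the claim. Since $k'\ge1$, the same move is available for the second entry, with the spheres $X_I$.

\emph{Four moves.}
We now have
\begin{align*}
(2\zeta_{26},\ \xi_{15})&\sim(\zeta_{46}-\zeta_{02},\ \xi_{15})\sim(\zeta_{46}-\zeta_{02},\ \xi_{13}-\xi_{57})\\
&\sim(\zeta_{26},\ \xi_{13}-\xi_{57})\sim(\zeta_{26},\ 2\xi_{15}).
\end{align*}
Indeed, by \eqref{table} the entry that changes has the same periods before and after each move. They equal $2$ on $Y_{15}$ in the first move, $(1,-1)$ on $(X_{02},X_{46})$ in the second, $(1,-1)$ on $(Y_{13},Y_{57})$ in the third, and $-2$ on $X_{26}$ in the fourth. Take $\zeta=\zeta_{26}$ and $\xi=\xi_{15}$.
\end{proof}

\subsection{One singular point}
We prove Proposition~\ref{prop:linked} in setup (S1). Put $n_j=\lfloor\log_2\lambda_j\rfloor-jm$. Since $1\le\lambda_{j+1}/\lambda_j\le2^N$ for large $j$, the differences $n_{j+1}-n_j$ take finitely many values. For each such value $n$, repeated use of Lemma~\ref{lem:exchange} gives a transition from $(\zeta,\xi)$ to $(2^n\zeta,2^{-n}\xi)$, which we fix.

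Define smooth forms $u,A$ on $\R\times\R^{N-1}$ as follows. On the slab $j\le t\le j+1$, $j\ge1$, take the translated transition with $n=n_{j+1}-n_j$ and multiply its entries by $2^{n_j}$ and $2^{-n_j}$. For $t\le1$ put
\[
u=2^{n_1}\chi(t)\zeta,\qquad A=2^{-n_1}\chi(t+1)\xi .
\]
Only finitely many transitions occur. Hence both forms are supported in $[-1,\infty)\times B$ for some ball $B$, and the parts of $\supp du$ and $\supp dA$ in $\{t\ge1\}$ are at positive distance from each other. Moreover,
\begin{equation}\label{cyl}
\int du\wedge dA=\int_{\{0<t<1\}}\chi'(t)\,dt\wedge\zeta\wedge d\xi=\int_{\R^{N-1}}\zeta\wedge d\xi\ne0 .
\end{equation}

The map $\pi(x',x_N)=(-\log_2x_N,\,x'/x_N)$ is a diffeomorphism of $\{x_N>0\}$ onto $\R\times\R^{N-1}$. Let $f=\pi^*du$ and $g=\pi^*dA$, extended by zero. These forms are supported in a bounded cone and are smooth outside the origin. Put
\[
D_j=\pi^{-1}([j,j+1)\times B),\qquad Z=\{0\}\cup\pi^{-1}(\supp du\cap\{t\ge1\}).
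\]
Then $|D_j|\approx2^{-jN}$. For small $c$ we have $|\nabla\pi|\lesssim2^j$ within distance $c2^{-j}$ of $D_j$. Therefore on $D_j$
\[
|f|+2^j|\pi^*u|\lesssim2^{n_j+jm}\approx\lambda_j,\qquad|g|+2^j|\pi^*A|\lesssim2^{-n_j+j(N-m)}\approx\mu_j ,
\]
and, after decreasing $c$, $\dist(\cdot,Z)\ge c2^{-j}$ on $D_j\cap\supp g$.

Since $\sum\lambda_j2^{-jN}=\sum\mu_j^{-1}<\infty$, the form $f$ is integrable. The smooth exact forms $d\pi^*\big((1-\chi(t-j))u\big)$ differ from $f$ by $\lesssim\sum_{i\ge j}\mu_i^{-1}$ in $L^1$. So $f$ is closed in all of $\R^N$. The same applies to $g$. Finally, $\int f\wedge g\ne0$ by \eqref{cyl}. \qed

\subsection{Cantor sets}
For setups (S2) and (S3) we use a compactly supported version of the construction in \cite{BDS20,BS23}. Let $l=N-m$ in (S2) and $l=m$ in (S3), and put $M_j=2^{jN}/(\lambda_j\mu_j)$. Then $1\le M_{j+1}/M_j\le2^l$ for large $j$, and $2^{-jl}M_j\to0$.

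Let $S$ be the set of large $j$ at which $\lfloor l^{-1}\log_2M_j\rfloor$ increases, so that $2^{l\,\#(S\cap[1,j])}\approx M_j$. Let $\mathfrak C\subset\R^l$ be the compact set of points all of whose coordinates have the form $\sum_{i\in S}\epsilon_i2^{-i}$, $\epsilon_i\in\{0,1\}$. Let $\nu$ be the probability measure on $\mathfrak C$ obtained by choosing all digits independently and uniformly. Counting dyadic cubes gives
\begin{equation}\label{cantor}
|\{\dist(\cdot,\mathfrak C)\le2^{-j}\}|\lesssim2^{-jl}M_j,\qquad\nu(B(y,2^{-j}))\lesssim M_j^{-1}.
\end{equation}
In particular $|\mathfrak C|=0$.

Write $x=(y,z)\in\R^l\times\R^{N-l}$. For $0\le\tau\le1$ let $\delta_\tau(y)$ and $\varrho_\tau(z)$ be the truncations of $\dist(y,\mathfrak C)$ and $|z|$ to the interval $[\tau,1]$. Define, by pullback,
\[
F_\tau=\Big(\frac z{\delta_\tau(y)}\Big)^*\Gamma_{N-l},\qquad G_\tau=\int\Big(\frac{y-w}{\varrho_\tau(z)}\Big)^*\Gamma_l\ d\nu(w).
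\]
Then, almost everywhere,
\begin{equation}\label{FG}
|F_\tau|\lesssim\delta_\tau^{\,l-N}\ind_{\{|z|\le\delta_\tau/2\}},\qquad|G_\tau|\lesssim\varrho_\tau^{-l}\,\nu\big(B(y,\varrho_\tau/2)\big).
\end{equation}
Thus $\int|F_\tau|\,dz$ and $\int|G_\tau|\,dy$ are uniformly bounded. For $\tau>0$ both forms are closed. Also $F_\tau=F_0$ where $\delta_0>\tau$, and $G_\tau=G_0$ where $\varrho_0>\tau$. Hence $F_\tau\to F_0$ and $G_\tau\to G_0$ in $L^1_{\rm loc}$ as $\tau\to0$, and the limits are closed.

Put $F=F_0-F_1$ and $G=G_0-G_1$. These closed forms vanish if $|z|>1$ or $\dist(y,\mathfrak C)>1$. The forms $F_1$ and $G_1$ are bounded, while $F_0$ and $G_0$ are supported in
\[
Z_F=\{|z|\le\delta_0(y)/2\}\qquad\text{and}\qquad Z_G=\{\delta_0(y)\le|z|/2\},
\]
respectively. These sets meet only in $\mathfrak C\times\{0\}$, so $F_0\wedge G_0=0$ a.e.

The form $F_1$ is a top-degree form in $z$ alone, and $G_1$ is one in $y$ alone. Each $F_\tau$ has integral $1$ over a.e.\ plane $y=\mathrm{const}$, and each $G_\tau$ has integral $1$ over a.e.\ plane $z=\mathrm{const}$. By Fubini's theorem, the integrals of $F_0\wedge G_1$, $F_1\wedge G_0$ and $F_1\wedge G_1$ all equal $(-1)^{l(N-l)}$. Therefore $\int F\wedge G=-(-1)^{l(N-l)}\ne0$.

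Let $D_j=\{2^{-j-1}<\max\{\delta_0(y),|z|\}\le2^{-j}\}$, $j\geq1$. Outside these sets $F_0$ and $G_0$ are essentially bounded. By \eqref{cantor} and \eqref{FG},
\[
|D_j|\lesssim2^{-jN}M_j=\frac1{\lambda_j\mu_j},\qquad|F_0|\lesssim2^{j(N-l)}\quad\text{and}\quad|G_0|\lesssim\frac{2^{jl}}{M_j}\quad\text{on }D_j .
\]
The Lipschitz function $|z|-\delta_0(y)$ is nonpositive on $Z_F$ and nonnegative on $Z_G$. Its absolute value is at least $2^{-j-2}$ on $D_j\cap(Z_F\cup Z_G)$. So $D_j\cap Z_G$ is at distance $\gtrsim2^{-j}$ from $Z_F$, and vice versa. Take $(f,g,Z)=(F,G,Z_F)$ in (S2) and $(f,g,Z)=(G,F,Z_G)$ in (S3). This completes the proof of Proposition~\ref{prop:linked}. \qed

\subsection{From linked pairs to integrands}
Let $\Psi(r,t)$, $r\ge0$, satisfy the standing assumptions with $r$ in place of $x$, and suppose that
\begin{equation}\label{mono}
\Psi(r',t)\le\Psi(r,t)+1\qquad\text{for }r'\le r .
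\end{equation}

\begin{lemma}\label{lem:tool}
Let $(\lambda_j,\mu_j)$ be as in Proposition~\ref{prop:linked}, and suppose that for every $c\in(0,1)$
\begin{equation}\label{series}
\sum_j\frac{\Psi(0,\lambda_j)+\Psi^*(c2^{-j},\mu_j)}{\lambda_j\mu_j}<\infty .
\end{equation}
Then $\Phi(x,t)=\Psi(\dist(x,Z),t)$ has a gap for some closed set $Z$.
\end{lemma}
\begin{proof}
Dilate a linked pair $(f,g)$, together with its set $Z$, so that it is supported in $\frac12\Omega$. By \eqref{mono}, $\Psi^*(r,\mu)\le\Psi^*(c2^{-j},\mu)+1$ for $r\ge c2^{-j}$. Definition~\ref{def:linked}, the doubling conditions and \eqref{series} give $f\in L^{\Phi(\cdot)}$ and $g\in L^{\Phi^*(\cdot)}$. Apply Lemma~\ref{lem:sep}.
\end{proof}

\begin{corollary}\label{cor:tool}
Let $p>1$, $s=1/\vartheta_k(p)$, $\beta\in\R$ and $\gamma>1$. There is a sequence with $\log_2\lambda_j=sj+O(\ln j)$ which has the following property. If for every $c\in(0,1)$ and all large $j$
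\begin{equation}\label{test}
\Psi(0,\lambda_j)\lesssim j^{-\beta}\lambda_j^p\le\Psi(c2^{-j},j^{-\gamma}\lambda_j),
\end{equation}
then $\Psi(\dist(x,Z),t)$ has a gap for some closed set $Z$.
\end{corollary}
\begin{proof}
Put $\tau=\gamma-\beta$ and $\mu_j=j^\tau\lambda_j^{p-1}$, with $\lambda_j$ chosen as follows. For intermediate $k$ take $\lambda_j=(2^{jN}j^{-\tau})^{1/p}$, which gives (S1). Let $k$ be extreme. If $p<N/m$, or if $p=N/m$ and $\tau\le0$, take $\lambda_j=2^{jm}$, which gives (S2). In the remaining cases take $\lambda_j=(2^{j(N-m)}j^{-\tau})^{1/(p-1)}$, which gives (S3). In each case the growth rate is $s$.

For $t=j^{-\gamma}\lambda_j$ we have $t\mu_j=j^{-\beta}\lambda_j^p=j^{-\gamma}\lambda_j\mu_j$. By \eqref{test} and \eqref{conj}, the terms of \eqref{series} are $\lesssim j^{-\gamma}$.
\end{proof}

\section{Applications}\label{sec:app}

To prove regularity we estimate $L_\Phi(E)$ for large $E$ and apply Theorem~\ref{thmD}. In these estimates $x,y,\lambda,\mu$ are as in \eqref{LPhi}, and
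\[
r=|x-y|,\qquad\ell=\lambda\mu/E .
\]
Only the case $\ell\ge1$ matters. In every degree admissibility then implies $r\le E^{-1/N}$.

To construct gaps we use the coefficients $\sigma(\dist(x,Z))$, where $\sigma$ is a modulus. Since $\sigma$ is subadditive, it is a modulus of continuity of this coefficient.

The double phase models share the following estimate.

\begin{lemma}\label{lem:dp}
Let $\Phi=\varphi+a\psi$, where $a(y)\le C_0\big(a(x)+\sigma(|x-y|)\big)$ and $C_0\ge1$. If $\ell\ge3C_0$, then
\begin{equation}\label{dp}
\varphi(\lambda)\le E\le C_0\,\sigma(r)\,\psi(t),\qquad t:=3E/\mu=3\lambda/\ell .
\end{equation}
\end{lemma}
\begin{proof}
The first inequality is clear. Young's inequality gives $\Phi(y,t)\ge t\mu-E=2E$, and convexity gives $\Phi(x,t)\le3E/\ell\le E/C_0$. Insert both into $\Phi(y,t)\le C_0\Phi(x,t)+C_0\sigma(r)\psi(t)$.
\end{proof}

\subsection{Standard double phase model}
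\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $s=1/\vartheta_k(p)$ and suppose first that $s(q-p)\le\alpha$. If $\ell\geq3C_0$, then \eqref{dp} reads $\lambda^p\le E\lesssim r^\alpha(\lambda/\ell)^q$. As $r\le2$, we get
\[
\ell^q\lesssim r^\alpha\lambda^{q-p}\lesssim(r^s\lambda)^{q-p}.
\]
Moreover $\mu\ge E/\lambda\ge\lambda^{p-1}$. So \eqref{adm} gives $\lambda^pr^N\le1$ in intermediate degrees, and both $\lambda r^m\le1$ and $\lambda^{p-1}r^{N-m}\le1$ in extreme degrees. In either case $r^s\lambda\le1$. Hence $L_\Phi(E)\lesssim E$, and $\Phi$ is regular.

Now let $s(q-p)>\alpha$. Apply Corollary~\ref{cor:tool} with $\beta=0$ and $\gamma=2$ to $\Psi(r,t)=t^p+\min\{r,1\}^\alpha t^q$. Condition \eqref{test} holds because
\[
\lambda_j^{-p}\,\Psi(c2^{-j},j^{-2}\lambda_j)\ge2^{j(s(q-p)-\alpha)+O(\ln j)}\to\infty .\qedhere
\]
\end{proof}

The same proof works for every $\alpha>0$ if $C^{0,\alpha}$ is replaced by the class of weights with $a(y)\le C(a(x)+|x-y|^\alpha)$, introduced in \cite{BCDM23}.

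\subsection{Borderline double phase model}
\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\alpha+\beta\le p+\varkappa$ and $\ell\ge3C_0$. In \eqref{dp} we have $t\le\lambda$, $\varphi(\lambda)\le E$ and $\psi(t)\gtrsim E$. Hence $\ln t\approx\ln\lambda\approx\ln E$ for large $E$. Since $r\le E^{-1/N}$, \eqref{dp} yields
\[
\lambda^p(\ln E)^{-\beta}\lesssim(\ln E)^{\alpha-\varkappa}(\lambda/\ell)^p .
\]
Thus $\ell\lesssim(\ln E)^{(\alpha+\beta-\varkappa)/p}\le\ln E$. So $L_\Phi(E)\lesssim E\ln E$, and $\Phi$ is regular.

If $\alpha+\beta>p+\varkappa$, choose $1<\gamma<(\alpha+\beta-\varkappa)/p$. Let $\sigma$ be the modulus which equals $\ln^{-\varkappa}(1/r)$ on a small interval $(0,r_0]$ and is constant on $[r_0,\infty)$. For $\Psi(r,t)=\varphi(t)+\sigma(r)\psi(t)$ we have
\[
\Psi(0,\lambda_j)\approx j^{-\beta}\lambda_j^p,\qquad\Psi(c2^{-j},j^{-\gamma}\lambda_j)\gtrsim j^{\alpha-\varkappa-\gamma p}\lambda_j^p .
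\]
Since $\alpha-\varkappa-\gamma p>-\beta$, Corollary~\ref{cor:tool} applies.
\end{proof}

\subsection{Variable exponent model}
\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $s=1/\vartheta_k(p_-)$. Let $\sigma$ be the modulus which equals $\varkappa\ln\ln(1/r)/\ln(1/r)$ on a small interval $(0,r_0]$ and is constant on $[r_0,\infty)$. We take $r_0$ so small that $\sigma\le p_+-p_-$.

Suppose that $\varkappa s\le p_-$, and write $P=p(x)$, $Q=p(y)$. Then $\lambda\le E^{1/P}$ and $\mu\lesssim E^{1/Q'}$. Together with $\lambda\mu\ge E$ this gives $\lambda\gtrsim E^{1/Q}$ and $\mu\ge E^{1/P'}$. By \eqref{adm}, $r\lesssim E^{-1/n}$, where
\[
n=N\ \text{ for intermediate }k,\qquad n=\min\{mQ,(N-m)P'\}\ \text{ for extreme }k .
\]
In both cases $n/(PQ)\le s/p_-$, and $n$ stays in a fixed compact subset of $(0,\infty)$. Therefore $\sigma(r)\ln E\le\varkappa n\ln\ln E+O(1)$ for large $E$, and
\[
\ell\lesssim E^{(Q-P)/(PQ)}\le E^{\sigma(r)/(PQ)}\lesssim(\ln E)^{\varkappa s/p_-}\le\ln E .
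\]
Again $L_\Phi(E)\lesssim E\ln E$, and $\Phi$ is regular.

If $\varkappa s>p_-$, choose $1<\gamma<\varkappa s/p_-$. The family $\Psi(r,t)=t^{p_-+\sigma(r)}$ satisfies \eqref{mono}, and
\[
\lambda_j^{-p_-}\,\Psi(c2^{-j},j^{-\gamma}\lambda_j)=j^{\varkappa s-\gamma p_-+o(1)}\to\infty .
\]
Corollary~\ref{cor:tool} with $p=p_-$ and $\beta=0$ gives a gap for $p(x)=p_-+\sigma(\dist(x,Z))$.
\end{proof}

\subsection{General double phase model}
\begin{proof}[Proof of Theorem~\ref{thmE}]
Lemma~\ref{lem:dp} applies with $C_0=1$. If $\ell\ge3$, it gives $\varphi(\lambda)\le E$ and $\Psi(r,t)\ge E=t\mu/3$. By \eqref{conj}, $\Psi^*(r,\mu/3)\le E$. Hence $L_\Phi\le3L$, and Theorem~\ref{thmD} proves the first assertion.

Now assume $\int_1^\infty dE/L(E)<\infty$. For a small $\epsilon\in(0,1)$ and $E\ge2$ put
\[
\eta(E)=8\int_1^\infty\min\Big\{\frac E{E'},\frac{E'}E\Big\}^{\epsilon}\frac{dE'}{L(E')},\qquad\lambda(E)=\varphi^{-1}(E),\qquad\mu(E)=\frac E{\lambda(E)\eta(E)} .
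\]
Then $\int_2^\infty\eta(E)\,dE/E<\infty$, and $\ln\eta$ is an $\epsilon$-Lipschitz function of $\ln E$. Integration over $[E/2,E]$ shows $\eta(E)\ge2E/L(E)$, so that $\lambda(E)\mu(E)<L(E)$.

Define $\varrho=(\lambda\mu)^{-1/N}$ for intermediate $k$. For extreme $k$ define $\varrho=\lambda^{-1/m}$ in the first case of \eqref{index} and $\varrho=\mu^{-1/(N-m)}$ in the second. We claim that
\begin{equation}\label{claim}
\Psi^*(\varrho(E),\mu(E))\le E .
\end{equation}
For $c\in(0,1]$, concavity of $\sigma$ gives $\Psi(cr,t)\ge c\Psi(r,t)$, that is,
\begin{equation}\label{concave}
\Psi^*(cr,c\mu)\le c\,\Psi^*(r,\mu).
\end{equation}
Choose $(\lambda',\mu',r')$ in the definition of $L(E)$ with $\lambda'\mu'>\lambda(E)\mu(E)$, and let $c=\lambda'/\lambda(E)\le1$. Then $\mu(E)\le c\mu'$, and the triple $(\lambda(E),\mu(E),cr')$ is admissible. Hence $cr'\le\varrho(E)$. Since $\Psi^*$ is nonincreasing in $r$, \eqref{concave} gives \eqref{claim}.

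By the $\Delta_2$- and $\nabla_2$-conditions, $\iota=d\ln\lambda/d\ln E=\varphi(\lambda)/(\lambda\varphi'(\lambda))$ stays a.e.\ in a compact subset of $(0,1)$. Also $d\ln\mu/d\ln E=1-\iota+O(\epsilon)$. For small $\epsilon$, the functions $\ln\lambda$, $\ln\mu$ and $-\ln\varrho$ are therefore increasing and bi-Lipschitz in $\ln E$.

For large $j$ define $E_j$ by $\varrho(E_j)=2^{-j}$, and put $\lambda_j=\lambda(E_j)$, $\mu_j=\mu(E_j)$. These sequences increase geometrically. For intermediate $k$ they satisfy (S1). For extreme $k$ note that
\[
\frac{d}{d\ln E}\ln\big(\mu^m\lambda^{m-N}\big)=m-N\iota+O(\epsilon).
\]
For small $\epsilon$ and large $E$, this is negative in the first case of \eqref{index} and positive in the second. This gives (S2) and (S3), respectively.

Finally, \eqref{claim}, \eqref{concave} and doubling give $\Psi^*(c2^{-j},\mu_j)\lesssim E_j$ for each fixed $c$. The terms of \eqref{series} are thus $\lesssim E_j/(\lambda_j\mu_j)=\eta(E_j)$. They are summable, because $\ln E_{j+1}-\ln E_j\approx1$ and $\int_2^\infty\eta(E)\,dE/E<\infty$. By Lemma~\ref{lem:tool}, a weight $a(x)=\sigma(\dist(x,Z))$ produces a gap.
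\end{proof}

\end{document}
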